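\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\nd}{\#_{\operatorname{disks}}}
\newcommand{\ddd}{\Delta^{\operatorname{disks}}}
\newcommand{\cp}{{\mathbb C}{\mathbb P}}
\newcommand{\qg}{{\mathbb Q}\Gamma}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\xx}{\mathcal X}
\newcommand{\oo}{\mathcal O}
\newcommand{\dd}{\partial}
\newcommand{\mr}{M_{\R}}
\newcommand{\mc}{M\otimes\C^\times}
\newcommand{\nr}{N_{\R}}
\newcommand{\ff}{\mathcal F}
\newcommand{\id}{\operatorname{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

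\begin{document}
\title{Toric degenerations and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galkin and Mikhalkin proved that the Maslov index 2 disks on the monotone
torus of a toric degeneration recover the fan polytope of the central fiber.
We give a short proof of this theorem. It finds the relevant disks explicitly
in one smooth fiber and takes no limits of holomorphic curves in the singular
one.
\end{abstract}

\maketitle

\section{Introduction}
A toric Fano variety, even a singular one, contains a distinguished Lagrangian
torus, the monotone fiber of its moment map. This torus stays away from the
singularities and so survives in a smoothing of the variety. If the smoothing
is $\Q$-Gorenstein then the torus remains monotone, and the holomorphic disks
of Maslov index 2 bounded by it can be counted. The resulting numbers are the
coefficients of a Laurent polynomial, the Floer potential.

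Nishinou, Nohara and Ueda \cite{NNU} computed this potential when the toric
variety has a small resolution. Galkin and Usnich \cite{GU} predicted that it
distinguishes the tori coming from different toric degenerations of $\cp^2$,
and Vianna \cite{V2} distinguished infinitely many tori in $\cp^2$ by their
Newton polygons. The general result is due to Galkin and Mikhalkin
\cite[Theorem 1]{GM}: in every dimension, the Newton polytope of the potential
is the convex hull of the primitive generators of the fan. Their method is
adapted to Gorenstein degenerations in \cite{BGM}. One of the two inclusions
is obtained for a refined potential in \cite{CKKP}. For related work see
\cite{Sa} and \cite{STV}.

The proof in \cite{GM} lets the disks converge to a bubbled curve in the
singular fiber. It then has to assign fractional Maslov indices to the
components, control their local intersections with the toric boundary at
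singular points, and classify the membranes that meet this boundary once.

The proof below needs none of these steps. It starts from the remark that the
homogeneous coordinates $z_u$ of the toric variety, indexed by the lattice
points $u$ of its polytope $\Delta$, are also defined on the smooth fibers.
On a holomorphic disk of Maslov index 2 with boundary class $\alpha$ the
coordinate $z_u$ has exactly
\[
h-\pair{u}{\alpha}
\]
zeros, where $h$ is the lattice distance from the origin to the facets of
$\Delta$. These numbers are non-negative, and this says precisely that
$\alpha$ lies in the fan polytope. If $\alpha$ is the normal vector to a
facet, then the coordinates from that facet have no zeros at all. The maximum
principle then keeps the disk in a chart where the torus is, up to a small
correction, the product of unit circles in
$\C\times(\C^\times)^{n-1}$. There the disks can be written down. Gromov
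compactness enters only through the standard fact that the count in a fixed
smooth manifold is well defined.

The tools are familiar. Intersections with divisors disjoint from a torus,
followed by one-variable complex analysis, were used to list disks by Cho and
Oh \cite{CO}, Auroux \cite{Au1}, and Chekanov and Schlenk \cite{CS}. Vianna
\cite{V1} applied them to a smoothing of $\Pp(1,1,4)$, where he also worked
with an explicit torus and adjusted the symplectic form to it. What we add is
that the coordinate hyperplanes alone suffice for the Newton polytope,
whatever the singularities are.

Section 2 recalls the smoothings considered in \cite{GM}. In Section 3 we
compute the intersection numbers and construct the chart. The theorem is
stated and proved in Section 4. We take definitions from \cite{GM}, but use
none of its results.

\section{Smoothings of singular varieties}
Let $\omega$ be the Fubini--Study form on $\cp^r$, scaled so that a line has
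area 1, and let $T\subset\C$ be the open unit disk. Consider an
$n$-dimensional subvariety $X\subset\cp^r$ with singular locus $\Sigma$, and
put $X^\circ=X\setminus\Sigma$. A {\em smoothing} of $X$ is given by a closed
subset $\xx\subset\cp^r\times T$, with the (proper) projection $p:\xx\to T$
and the fibers $X_t=p^{-1}(t)$, such that $X_0=X$, the set
$\xx^\circ=\xx\setminus\Sigma$ is a complex submanifold, and $p|_{\xx^\circ}$
is a submersion.

The {\em $\qg$-smoothings} of \cite[Section 2]{GM} are a topological version
of $\Q$-Gorenstein smoothings. Of the conditions in their definition we need
just the following two, where $H^2$ stands for \v Cech cohomology.
\begin{enumerate}
\item[(Q1)] The restriction $H^2(X;\R)\to H^2(X^\circ;\R)$ is injective.
\item[(Q2)] The class $c_1(\xx^\circ)$ is the restriction of a class
$c\in H^2(\xx;\R)$.
\end{enumerate}

The $\omega$-orthogonal complements to the fibers form a connection on
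$\xx^\circ\to T$ whose parallel transport preserves $\omega$. Fix a smooth
embedded path $\Gamma\subset T$ starting at $0$. A point of $X^\circ$ can be
transported along $\Gamma$ for a short time, and then all the way, since $p$
is a proper submersion over $T\setminus\{0\}$. We obtain a smooth family of
symplectic embeddings
\[
\Phi_t:X^\circ\to X_t,\qquad t\in\Gamma,\qquad \Phi_0=\id.
\]
For a closed Lagrangian $L\subset X^\circ$ put $L_t=\Phi_t(L)$, and identify
$H_1(L_t)$ with $H_1(L)$ by $\Phi_t$. When $\xx$ is a $\qg$-smoothing, the
pair $(X_t,L_t)$, $t\neq0$, is called a $\qg$-smoothing of $(X,L)$.

Parallel transport identifies all these pairs symplectically, and respects the
identification of $H_1(L_t)$. So we are free to take $t$ {\em small}, by which
we always mean that $t\in\Gamma\setminus\{0\}$ is sufficiently close to $0$.

\section{Toric degenerations}
\subsection{Toric set-up}
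We refer to \cite{Fu} for the facts recalled here. Let $M$ and $N$ be dual
lattices of rank $n$, and let $\Delta\subset\nr=N\otimes\R$ be a lattice
polytope with $0$ in its interior. We do not require $\Delta$ to be simple.
Put $A=\Delta\cap N$, and let $\ff\subset M$ be the set of primitive outward
normals to the facets. For $v\in\ff$ put
\[
h_v=\max_{u\in\Delta}\pair{u}{v}>0,\qquad
A_v=\{u\in A\ |\ \pair{u}{v}=h_v\}.
\]

As in \cite[Section 3]{GM}, let $X=X_\Delta$ be the normal toric variety of
$\Delta$, embedded in $\cp^r$ by the lattice points of $\Delta$. On the open
orbit $\mc$ the homogeneous coordinates are $z_u=x^{-u}$, $u\in A$; any
further coordinates of $\cp^r$ vanish on $X$. The sign is chosen so that the
rays of the fan are spanned by $\ff$. We write $H_u$ for the hyperplane
$\{z_u=0\}$. The fiber $L=\mu^{-1}(0)$ of the moment map
\[
\mu=\frac{\sum_{u\in A}|z_u|^2\,u}{\sum_{u\in A}|z_u|^2}:X\to\Delta
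\]
is an orbit of the compact torus in $\mc$. It is Lagrangian, it misses every
$H_u$, and $H_1(L)=M$.

The coordinate $z_u$ is non-zero on the orbit of a face exactly when $u$
belongs to this face. Hence
\[
U_v=\{x\in X\ |\ z_u(x)\neq0\text{ for all }u\in A_v\}
\]
consists of the open orbit and the orbit of one facet. It is the toric chart
of the ray through $v$, and lies in $X^\circ$. Complete $v$ to a basis of $M$.
The dual characters, suitably rescaled, are coordinates
$w=(w_1,\dots,w_n)$ in which
\[
U_v=\C\times(\C^\times)^{n-1},\qquad L=\{|w_1|=\dots=|w_n|=1\},
\]
and $v=(1,0,\dots,0)$. Since $U_v$ is closed in the affine variety
$\cp^r\setminus\bigcup_{u\in A_v}H_u$, each $w_j$ is a polynomial in the
ratios $z_{u'}/z_u$ with $u\in A_v$, $u'\in A$.

A point $a\in L$ lies on the {\em standard disk}
\[
D_v=\{|w_1|\le1,\ w_j=w_j(a)\text{ for }j\ge2\}.
\]
This disk has Maslov index $m(D_v)=2$ and boundary class $v$. In homogeneous
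coordinates it is parametrized by
\begin{equation}\label{eq-disk}
z_u=z_u(a)\,\zeta^{\,h_v-\pair{u}{v}},\qquad|\zeta|\le1.
\end{equation}
Thus $D_v\cdot H_u=h_v-\pair{u}{v}$, and Stokes' formula gives
\[
\omega(D_v)
=\frac{\sum_u|z_u(a)|^2\,(h_v-\pair{u}{v})}{\sum_u|z_u(a)|^2}
=h_v-\pair{\mu(a)}{v}=h_v.
\]

Assume from here on that $L$ is {\em monotone}, i.e.\ that area is
proportional to Maslov index. Then all $h_v$ are equal to the same number $h$.
By polar duality, the {\em fan polytope}
$\Delta^*=\operatorname{ConvexHull}(\ff)$ is
\begin{equation}\label{eq-dual}
\Delta^*=\{\alpha\in\mr\ |\ \pair{u}{\alpha}\le h\text{ for all }u\in A\}.
\end{equation}

\subsection{Maslov indices and coordinate hyperplanes}
Fix a $\qg$-smoothing of $(X,L)$.

\begin{prop}\label{prop-index}
For small $t$ the torus $L_t$ misses every $H_u$, $u\in A$, and
\begin{equation}\label{eq-index}
\omega(\beta)=\frac h2\,m(\beta)=\beta\cdot H_u+\pair{u}{\dd\beta}
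\end{equation}
for all $\beta\in H_2(X_t,L_t)$. In particular, $L_t$ is monotone.
\end{prop}
\begin{proof}
All three expressions in \eqref{eq-index} are equal to $h$ on each $D_v$. The
same is true on $\Phi_t(D_v)$, because $\Phi_t$ is symplectic and the tori
$L_s$ stay off $H_u$ while $s$ moves from $0$ to a small $t$. The boundaries
of these disks span $H_1(L_t;\R)$, so it remains to check \eqref{eq-index} on
absolute classes. As $[\omega]$ is the hyperplane class, this amounts to
$[\omega]=h\,c_1(X_t)$.

The open orbit deformation retracts to $L$. Its complement in $X^\circ$ is a
divisor, and the $D_v$ are transverse disks to the components of this divisor.
So they generate $H_2(X^\circ,L)$, and therefore $[\omega]=h\,c_1(X^\circ)$ on
$X^\circ$. The fibers of $p|_{\xx^\circ}$ have trivial normal bundles, so the
class $c$ of (Q2) restricts to $c_1$ on each of them. Thus
$[\omega]-hc\in H^2(\xx;\R)$ vanishes on $X^\circ$, and by (Q1) on $X$.
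\v Cech cohomology takes a nested intersection of compact sets to the direct
limit \cite[Chapter 6]{Sp}. Hence this class vanishes on
$p^{-1}\{|t|\le\epsilon\}$ for some $\epsilon>0$, and so on $X_t$ for small
$t$.
\end{proof}

\subsection{The chart of a facet in a smooth fiber}\label{ss-chart}
Fix $v\in\ff$ and a number $C$ greater than the maximum of $|z_{u'}/z_u|$ on
$L$ for all $u,u'\in A$. Consider the closed set
\[
K=\{x\in\xx\ |\ |z_{u'}(x)|\le C|z_u(x)|
\text{ for all }u\in A_v,\ u'\in A\}.
\]
The coordinates $z_{u'}$ have no common zero on $X$, so $K\cap X$ is a compact
subset of $U_v$. By \eqref{eq-disk} it contains the standard disks $D_v$
through all points of $L$. Choose an open set $V\supset K\cap X$ with compact
closure $\bar V\subset U_v$, and regard it as a subset of $\C^n$ by means of
$w$.

The next lemma moves $V$ to the nearby fibers and corrects the small
discrepancy between the image of $L$ and $L_t$. We denote the usual complex
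structures on $X_t$ and $\C^n$ by $I$. Recall that an almost complex structure
$J$ is {\em tame} if $\omega(\xi,J\xi)>0$ for all $\xi\neq0$. This is an open
condition on the pair $(\omega,J)$.

\begin{lem}\label{lem-chart}
For small $t$ there are a holomorphic open embedding $\iota_t:V\to X_t$ and a
diffeomorphism $\Psi_t$ of $X_t$ with the following properties.
\begin{enumerate}
\item[(a)] $\iota_t(L)\subset K\cap X_t\subset\iota_t(V)$.
\item[(b)] $\Psi_t\circ\iota_t=\Phi_t$ on $L$, and $\Psi_t$ is the identity
near each $H_u\cap X_t$.
\item[(c)] The almost complex structure $J=(\Psi_t)_*I$ is tame.
\end{enumerate}
\end{lem}
\begin{proof}
Being polynomials in the ratios $z_{u'}/z_u$, the functions $w_j$ extend
holomorphically to a neighborhood of $U_v$ in $\xx^\circ$. The map $(w,p)$ is
injective on the compact set $\bar V$, and its differential is invertible
there since $p$ is a submersion. So it takes a neighborhood of $\bar V$ in
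$\xx^\circ$ biholomorphically to a neighborhood of $\bar V\times\{0\}$ in
$\C^n\times T$. For $|t|<\epsilon$ let $\iota_t$ be the restriction of the
inverse map to $V\times\{t\}$. Then $\iota_0=\id$, and the first inclusion of
(a) holds by the choice of $C$. The set
$K\setminus\bigcup_{|t|<\epsilon}\iota_t(V)$ is closed in $\xx$ and misses
$X$. Since $p$ is proper, it misses the nearby fibers too. This is the second
inclusion.

Take a smooth function $\rho$, equal to 1 on $L$, with compact support
$S\subset V\cap(\C^\times)^n$. For small $t$ the map
$\iota_t^{-1}\circ\Phi_t$ is defined near $S$, and
\[
\psi_t=\id+\rho\cdot(\iota_t^{-1}\circ\Phi_t-\id):\C^n\to\C^n
\]
tends to the identity in $C^1$ as $t\to0$. So $\psi_t$ is a diffeomorphism
supported in $S$. Let $\Psi_t$ be $\iota_t\circ\psi_t\circ\iota_t^{-1}$ on
$\iota_t(V)$ and the identity elsewhere. Its support lies in $\iota_t(S)$,
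which misses every $H_u$ for small $t$. This gives (b). Outside $\iota_t(S)$
we have $J=I$. On $S$ the pair
$(\iota_t^*\omega,\iota_t^*J)=(\iota_t^*\omega,(\psi_t)_*I)$ converges
uniformly to the K\"ahler pair $(\omega,I)$. This gives (c).
\end{proof}

\section{Holomorphic disks in toric $\qg$-degenerations}
We first recall the invariant, which goes back to Eliashberg and Polterovich
\cite{EP}. Let $\Lambda$ be a Lagrangian torus in a closed symplectic
manifold, monotone with a positive constant, and let
$0\neq\alpha\in H_1(\Lambda)$. By an {\em $\alpha$-disk} for an almost complex
structure $J$ we mean a $J$-holomorphic disk of Maslov index 2 whose boundary
lies on $\Lambda$ and represents $\alpha$. It is {\em regular} if its
linearized Cauchy--Riemann operator is onto. The definition of the invariant
rests on the following standard fact.

\begin{quote}
{\em If $J$ is tame and all its $\alpha$-disks are regular, then the
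$\alpha$-disks with a marked boundary point, taken up to reparametrization,
form a closed (possibly empty) manifold of dimension $\dim\Lambda$. The degree
$\nd(\alpha)\in\Z_2$ of its evaluation map to $\Lambda$ does not depend on
$J$.}
\end{quote}

See \cite{EP}, \cite[Section 6]{V1}, \cite{Au2}, and \cite[Section 5]{STV} for
the tame setting. The usual cobordism argument is the same for tame structures
as for compatible ones: they form a connected space, Gromov compactness holds
for them \cite{Fr}, and $\alpha$-disks have the least positive area, so they
do not bubble and are simple \cite{La}.

By Proposition \ref{prop-index} this applies to $\Lambda=L_t$. Following
\cite{GM}, let $\ddd(L)\subset\mr$ be the convex hull of the classes
$\alpha\in H_1(L_t)=M$ with $\nd(\alpha)\neq0$. The number $\nd(0)$ is also
defined there, but it plays no role since $0$ is interior to $\Delta^*$.

\begin{thm}[Galkin--Mikhalkin]\label{thm-main}
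Let $L\subset X_\Delta$ be the monotone fiber torus and $(X_t,L_t)$ a
$\qg$-smoothing of $(X_\Delta,L)$. Then $\nd(\alpha)=0$ for
$\alpha\notin\Delta^*$, and $\nd(v)=1$ for $v\in\ff$. Consequently,
\[
\ddd(L)=\Delta^*.
\]
\end{thm}
\begin{proof}
We may take $t$ small. By \eqref{eq-index}, a disk $f$ in $(X_t,L_t)$ of
Maslov index 2 with boundary class $\alpha$ satisfies
\begin{equation}\label{eq-zeros}
f\cdot H_u=h-\pair{u}{\alpha},\qquad u\in A.
\end{equation}
If $f$ is $I$-holomorphic, the left-hand side counts the zeros of $z_u$ on $f$
and is non-negative. Then $\alpha\in\Delta^*$ by \eqref{eq-dual}. So for
$\alpha\notin\Delta^*$ the structure $I$ has no $\alpha$-disks. The regularity
condition is vacuous, and $\nd(\alpha)=0$.

Now let $v\in\ff$. We use the notation of Section \ref{ss-chart} and compute
$\nd(v)$ with the tame structure $J$ of Lemma \ref{lem-chart}. The map
\[
e=\Psi_t\circ\iota_t:(V,I)\to(X_t,J)
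\]
is a holomorphic open embedding which agrees with $\Phi_t$ on $L$. It takes
the standard disks $D_v$ to $v$-disks. We claim that there are no others.

Let $f$ be a $v$-disk for $J$. Then $g=\Psi_t^{-1}\circ f$ is an
$I$-holomorphic disk with boundary on $\iota_t(L)$. For $u\in A_v$ we have
$g\cdot H_u=f\cdot H_u=0$ by (b) and \eqref{eq-zeros}, so $z_u$ has no zeros
on $g$. The ratios $z_{u'}/z_u$ with $u\in A_v$, $u'\in A$ are therefore
holomorphic functions on the disk. By (a) their absolute values are at most
$C$ on the boundary, and by the maximum principle the same holds everywhere.
In other words, $g$ lies in $K\cap X_t\subset\iota_t(V)$.

Thus $e^{-1}\circ f=\iota_t^{-1}\circ g=(g_1,\dots,g_n)$ is a holomorphic disk
in $\C\times(\C^\times)^{n-1}$. On the boundary $|g_j|=1$ for all $j$, and
$g_1$ has winding number 1. For $j\ge2$ the maximum principle, applied to
$g_j$ and $1/g_j$, shows that $g_j$ is constant. By the argument principle,
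$g_1$ is an automorphism of the unit disk. So $e^{-1}\circ f$ parametrizes a
standard disk, as claimed.

In the chart $e$ the linearized operator of a standard disk is the direct sum
of $n$ scalar operators $\bar\dd$, with boundary conditions of Maslov indices
$2,0,\dots,0$. A scalar Cauchy--Riemann operator on the disk is onto when its
Maslov index is at least $-1$, see \cite[Theorem C.1.10]{MS}. Hence all
$v$-disks are regular. Their boundary circles cover $L_t$ exactly once, so
$\nd(v)=1$.
\end{proof}

\begin{rmk}
No cancellation occurs in the proof: the moduli spaces are either empty or
mapped diffeomorphically to $L_t$. If disks are counted with signs, the counts
are accordingly $0$ outside $\Delta^*$ and $\pm1$ on $\ff$.
\end{rmk}

\begin{exa}
Let $\Delta$ be the triangle with vertices $(0,1)$ and $(\pm2,-1)$. Then
$X_\Delta=\Pp(1,1,2)$, $\ff=\{(\pm1,1),(0,-1)\}$ and $h=1$. The singular point
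corresponds to the vertex $(0,1)$. By \eqref{eq-zeros}, a $(1,1)$-disk for $I$
misses the three hyperplanes $H_{(0,1)}$, $H_{(1,0)}$, $H_{(2,-1)}$, and the
last two pass through the singular point. The class $(0,1)$ is the midpoint of
an edge of $\Delta^*$. A disk in this class misses only $H_{(0,1)}$, so
nothing keeps it away from the singularity. This illustrates why the argument
determines the coefficients of the potential at the vertices of $\Delta^*$ and
not at its other lattice points.
\end{exa}

\begin{rmk}
The toric degenerations of \cite{GM} lie in a projective space, as above. The
general definitions of that paper also allow any K\"ahler manifold $Y$ in
place of $\cp^r$, with $p$ proper. Theorem \ref{thm-main} remains true if
$X=X_\Delta$ is an analytic subvariety of such a $Y$ and $\omega$ restricts to
a toric form with moment polytope $\Delta$. One only has to supply the
coordinates $z_u$, which is done by standard complex geometry \cite{GR}.

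The set $\xx$ is analytic by the Remmert--Stein theorem. Replace it by its
normalization, which changes neither $\xx^\circ$ nor the validity of (Q2). The
new central fiber is a generically reduced Cartier divisor in a normal space,
so it is reduced. It is finite and bimeromorphic over the normal variety $X$,
so it is $X$. If a line bundle $E$ defined near $X$ has $H^i(X,E|_X)=0$, then
multiplication by $t$ is surjective on the stalk $(R^ip_*E)_0$. This stalk
then vanishes by Grauert's coherence theorem and Nakayama's lemma. Now
$H^i(X,\oo)=H^i(X,\oo(1))=0$ for $i>0$, where $\oo(1)$ is the ample bundle of
$\Delta$, see \cite[Section 3.5]{Fu}. Since $(R^2p_*\oo)_0=0$, the exponential
sequence shows that $c_1(\oo(1))\in H^2(X;\Z)=(R^2p_*\Z)_0$ is the class of a
holomorphic line bundle $E$ near $X$. We have $E|_X\cong\oo(1)$ because
$H^1(X,\oo)=0$. The sections $z_u$ extend to sections of $E$ because
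$(R^1p_*E)_0=0$.

Shrink $T$ and let $H_u$ be the zero divisor of the extended $z_u$. The moment
map still gives $\omega(D_v)=h_v$. In Proposition \ref{prop-index} the
argument used for $[\omega]-hc$ applies also to $[\omega]-c_1(E)$. The rest of
the proof is unchanged.
\end{rmk}

\end{document}
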